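\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\nc}{\newcommand}
\nc{\slt}{\mathfrak{sl}_2}
\nc{\slth}{\widehat{\mathfrak{sl}}_2}
\nc{\n}{\mathfrak{n}}
\nc{\un}{\mathfrak{u}}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\al}{\alpha}
\nc{\be}{\beta}
\nc{\ga}{\gamma}
\nc{\la}{\lambda}
\nc{\ch}{\operatorname{ch}}
\nc{\T}{\otimes}
\nc{\bm}{{\bf m}}
\nc{\bin}[2]{{\genfrac{[}{]}{0pt}{0}{#1}{#2}}_q}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Restricted Kostka polynomials: a short proof]
{A short proof of the homological realization of restricted Kostka polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Feigin and E.~Feigin showed that a fusion product tensored with an
integrable $\slth$-module has no higher relative homology over the current
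algebra, and that the character of its zeroth homology is a restricted Kostka
polynomial. We give a short proof. Once the vanishing statement is extended from
the weight zero to an interval of weights, it follows by one induction along one
exact sequence. We derive this sequence from the definition of the fusion
product.
\end{abstract}
\maketitle

\section*{Introduction}
Fix $k\ge 1$, $0\le l\le k$ and $\bm\in\Z_{\ge 0}^k$. Let $\pi_a$ be the
irreducible $\slt$-module of highest weight $a$, and let
$V_\bm=\pi_1^{*m_1}*\cdots *\pi_k^{*m_k}$ be the fusion product. Let $L_{l,k}$ be
the irreducible integrable $\slth$-module of level $k$ and highest weight $l$. We
take $\slt[t]$ to be the half of $\slth$ that generates $L_{l,k}$ from its highest
weight vector, so our $t$ is the $t^{-1}$ of \cite[Section 2]{FF2}. Put
$\n=\C f\oplus t\,\slt[t]$. The main theorem of B.~Feigin and E.~Feigin
\cite[Theorem 2.2]{FF2} is the equality
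\begin{equation}
\label{main}
\ch_q H_p(\n,V_\bm\T L_{l,k})^0=\delta_{0,p}\,K^{(k)}_{l,\bm}(q).
\end{equation}
Here the superscript indicates the $h$-weight and $K^{(k)}_{l,\bm}(q)$ is the
restricted Kostka polynomial. The space on the left is also the relative homology
$H_p(\slt[t],\slt;V_\bm\T L_{l,k})$.

The proof of the vanishing in \cite{FF2} has three stages. A single factor $\pi_a$
is treated by the Hochschild--Serre spectral sequence. Products containing
$\pi_{k+1}$ are treated by an exact sequence of $\n$-modules. A double induction
along a second exact sequence reduces the general case to these two. Both
sequences are quoted from earlier work. The case $p=0$ is taken from the theorem on
coinvariants in \cite{FJKLM}, which depends on the Verlinde formula and on the
fermionic formula for $K^{(k)}_{l,\bm}$. Later, Kato and Loktev \cite{KL} treated
local Weyl modules (for $\slt$ this is the case $\bm=(m_1,0,\ldots,0)$), and Kato
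\cite{Kato} proved Ext-orthogonality for Demazure modules of higher level. These
works go far beyond $\slt$ and need much more machinery.

We show that the first of the two sequences is enough, provided that the weight is
allowed to vary. Write the fusion product as $V_A$, where $A$ is the list of
highest weights of the factors, and let $a$ be the largest of them. Deleting $a$
gives a list $A'$, and replacing $a$ by $a-1$ gives a list $A^-$. For every weight
$\al$ one has an exact sequence
$$
H_p(\n,V_{A'}\T L_{k-l,k})^{k-a-\al}\to H_p(\n,V_A\T L_{l,k})^\al\to
H_p(\n,V_{A^-}\T L_{l,k})^{\al-1}.
$$
If $0\le\al\le k+1-a$, then both outer weights lie between $-1$ and $k-a$. In
weight $-1$ there is no homology at all. So the vanishing of higher homology
\emph{on the whole interval} $-1\le\al\le k+1-a$ passes from $A'$ and $A^-$ to
$A$, and only the empty list has to be checked. The character of $H_0$ is then an
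Euler characteristic.

The second exact sequence, the spectral sequence, the two special cases and the
theorem on coinvariants all drop out. Besides textbook facts, we quote only the
Garland--Lepowsky theorem and the combinatorial formula for $K^{(k)}_{l,\bm}$ in
terms of $q$-binomial coefficients. The latter serves only to identify the Euler
characteristic. Everything we need about fusion products is proved below.

Let us say where the ingredients come from. The displayed sequence and the
vanishing in weight $-1$ are in \cite{FF2}, where the sequence is applied only for
$a=k+1$ and $\al=0$. Homology with more general coefficients is considered in
\cite[Section 5]{FFJMT}. The underlying sequence of modules and the character
formula for $V_A$ go back to \cite{FL,FF1}. The defining relations of $V_A$, and
the method of checking them by comparing dimensions, are those of \cite{FF1,CV}.
Our contribution is the induction on the interval of weights, together with a
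short derivation of the sequence of modules.

The plan is the following.

Section 1 contains the notation and the quoted results.

Section 2 establishes the exact sequence of fusion products.

Section 3 contains the induction and the proof of \eqref{main}.

\section{Preliminaries}
\subsection{The current algebra and fusion products}
For $x\in\slt=\langle e,h,f\rangle$ and $i\ge 0$ write $x_i=x\T t^i$. Put
$\un=t\,\slt[t]$, so that $\n=\C f_0\oplus\un$. The algebra $\n$ is generated by
$f_0$ and $e_1$. It has the involution
$$\sigma:\quad f_i\leftrightarrow e_{i+1}\ \ (i\ge 0),\qquad
h_i\mapsto -h_i\ \ (i\ge 1).$$
By \emph{weight} we mean the eigenvalue of $h_0$, and by \emph{degree} the degree
in $t$. Thus $\sigma$ changes the signs of weights. For a graded space $X$ we write
$X^\al$ for its part of weight $\al$, and $\ch_q X$ for the generating function of
the dimensions of its degree components.

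Let $A=(a_1,\ldots,a_n)$ be a possibly empty list of positive integers, and let
$|A|=\sum a_i$. Choose distinct $z_1,\ldots,z_n\in\C$, and let $x_j$ act on
$\pi_{a_1}\T\cdots\T\pi_{a_n}$ by $\sum_i z_i^jx^{(i)}$, where $x^{(i)}$ is $x$
acting on the $i$-th factor. By Lagrange interpolation, the product $u_A$ of the
highest weight vectors is cyclic. The fusion product $V_A$ is the graded
$\slt[t]$-module associated with the filtration $F_s=U(\slt[t])_{\le s}\,u_A$.
(The product of the lowest weight vectors, used in \cite{FF2}, generates the same
$\slt$-module $F_0$ and so gives the same filtration.) We have
$$\dim V_A=\prod_i(a_i+1),\qquad \ch_q V_A^\ga=\ch_q V_A^{-\ga}.$$
The module $V_\bm$ is $V_A$ for $A=(1^{m_1},\ldots,k^{m_k})$.

For nonempty $A$ we put $a=\max_i a_i$ and define $A'$ and $A^-$ as in the
Introduction, discarding a zero entry if one appears. For empty $A$ we put $a=0$.

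\subsection{Integrable modules and Kostka polynomials}
As an $\n$-module, $L_{l,k}$ is generated by its highest weight vector $v_{l,k}$,
of weight $l$ and degree $0$, with the defining relations
\begin{equation}
\label{L}
f_0^{l+1}v_{l,k}=0,\qquad e_1^{k-l+1}v_{l,k}=0
\end{equation}
(see \cite[Corollary 10.4]{Kac}). The Garland--Lepowsky theorem \cite{GL} gives a
basis of $H_p(\n,L_{l,k})$ indexed by the elements of length $p$ in the affine Weyl
group. For $\slth$ it reads as follows, with $d_i=(k+2)i^2+(l+1)i$.

\begin{theo}[\cite{GL}]
\label{GL}
The space $H_*(\n,L_{l,k})$ has a basis $\xi_i,\eta_i$, $i\in\Z$, where
$$\xi_i\in H_{2|i|}(\n,L_{l,k})^{\,l+2(k+2)i},\qquad
\eta_i\in H_{|2i+1|}(\n,L_{l,k})^{-l-2-2(k+2)i},$$
and both $\xi_i$ and $\eta_i$ have degree $d_i$.
\end{theo}

Put $c_i=\#\{r:\ a_r\ge i\}$. The $q$-supernomial coefficients are
\begin{equation}
\label{S}
S_A^\ga=\sum\ \prod_{i\ge 1}q^{j_{i+1}(c_i-j_i)}\bin{c_i-j_{i+1}}{j_i-j_{i+1}},
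\end{equation}
where the sum runs over integers $j_1\ge j_2\ge\cdots\ge 0$ with $j_i\le c_i$ and
$2\sum j_i=|A|-\ga$.

We normalize Kostka polynomials as in \cite{FJKLM,FF2}. For
$A=(1^{m_1},\ldots,k^{m_k})$ one has $S_A^\ga=S_A^{-\ga}$, and the unrestricted
polynomials are $K_{b,\bm}=S_A^b-S_A^{b+2}$ (see \cite{HKKOTY} and
\cite[Sections 1 and 2.1]{Sch}). The polynomial $K^{(k)}_{l,\bm}$ is the generating
function of level-restricted paths. Schilling and Shimozono \cite{SS} showed, by a
sign-reversing involution on paths, that
$$K^{(k)}_{l,\bm}=\sum_{i\ge 0}q^{d_i}K_{l+2(k+2)i,\bm}
-\sum_{i<0}q^{d_i}K_{-l-2-2(k+2)i,\bm}$$
(see \cite[(4.3)]{FJKLM} for this normalization). Together these formulas give
\begin{equation}
\label{K}
K^{(k)}_{l,\bm}(q)=\sum_{i\in\Z}q^{d_i}
\Bigl(S_A^{-l-2(k+2)i}-S_A^{\,l+2+2(k+2)i}\Bigr).
\end{equation}

\section{An exact sequence of fusion products}
Let $M=\C[f_0,f_1,\ldots]u$ be the $\n$-module generated by $u$ with the relations
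$e_iu=h_iu=0$, $i\ge 1$. By the PBW theorem, for any $\la$ the action extends to
$\slt[t]$ with $e_0u=0$ and $h_0u=\la u$. Put
$$e(z)=\sum_{i\ge 0}e_iz^i,\qquad f(z)=\sum_{i\ge 0}f_iz^i,\qquad
f(z)^ru=\sum_{s\ge 0}u_{r,s}z^s.$$
For $x=e_0$ or $x=e_1$ we have
$$xf(z)^ru=rf(z)^{r-1}[x,f(z)]u+\tbinom r2 f(z)^{r-2}[[x,f(z)],f(z)]u.$$
Here $[e_0,f(z)]u=\la u$ and $[e_1,f(z)]u=0$, while the double commutators are
$-2(zf(z))'$ and $-2f'(z)$ respectively. So for $r\ge 1$ we get the following
special cases of Garland's identities:
\begin{equation}
\label{e}
e_0u_{r,s}=r(\la+1-r-s)\,u_{r-1,s},\qquad
e_1u_{r,s}=-r(s+1)\,u_{r-1,s+1}.
\end{equation}

Set $\mu_r(A)=\sum_i\min(r,a_i)$ for $r\ge 0$, and define
$$R_A=\mathrm{span}\{u_{r,s}:\ r+s>\mu_r(A)\},\qquad W_A=M/U(\n)R_A.$$
Thus the relations of $W_A$ say that $f(z)^ru$ is a polynomial in $z$ with
$\deg_z f(z)^ru\le\mu_r(A)-r$.

\begin{lem}
\label{W}
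For $\la=|A|$ the action of $\slt[t]$ descends to $W_A$, and $u\mapsto u_A$ defines
a surjection $W_A\to V_A$.
\end{lem}
\begin{proof}
Since $U(\slt[t])=U(\n)\C[h_0]\C[e_0]$, the first claim follows if
$e_0R_A\subset R_A$. Let $r\ge 1$ and $r+s>\mu_r(A)$. By \eqref{e}, $e_0u_{r,s}$
lies in $R_A$ unless $r-1+s\le\mu_{r-1}(A)$. In that case
$r-1+s=\mu_{r-1}(A)=\mu_r(A)$. Hence all $a_i<r$ and $r-1+s=\la$, so
$e_0u_{r,s}=0$ by \eqref{e}.

In the tensor product, $e_iu_A=0$ and $h_iu_A\in F_0$. So $V_A$ is a quotient of
$M$. The series $f(z)$ acts on the tensor product as $\sum_i f^{(i)}/(1-z_iz)$.
Hence $f(z)^ru_A$ is a sum of vectors multiplied by $\prod_i(1-z_iz)^{-r_i}$, where
$\sum r_i=r$ and $0\le r_i\le a_i$. After multiplication by
$\prod_i(1-z_iz)^{\min(r,a_i)}$ it becomes a polynomial of degree at most
$\mu_r(A)-r$. So for $s>\mu_r(A)-r$ the coefficient of $z^s$ in $f(z)^ru_A$ is a
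linear combination of the preceding coefficients. These lie in $F_{s-1}$, so
$u_{r,s}$ maps to zero in $V_A$.
\end{proof}

\begin{prop}
\label{seq}
For nonempty $A$ there is an exact sequence
$$0\to V_{A'}\xrightarrow{\ \iota\ }V_A\xrightarrow{\ \rho\ }V_{A^-}\to 0,$$
where $\iota(xu_{A'})=\sigma(x)f_0^{|A|}u_A$ and $\rho(xu_A)=xu_{A^-}$ for
$x\in U(\n)$.
\end{prop}
\begin{proof}
We first construct the maps for the modules $W$. Put $\la=|A|$ and
$v=f_0^\la u=u_{\la,0}\in W_A$.

\emph{The quotient.} For $r<a$ we have $\mu_r(A^-)=\mu_r(A)$. For $r\ge a$ we have
$\mu_r(A)=\la$ and $\mu_r(A^-)=\la-1$. So $W_{A^-}$ is obtained from $W_A$ by
imposing the relations $u_{r,\la-r}=0$, $a\le r\le\la$. By \eqref{e}, the vector
$u_{r,\la-r}$ is a nonzero multiple of $e_1^{\la-r}v$. Therefore
$W_{A^-}=W_A/U(\n)v$.

\emph{The submodule.} In $W_A$ we have $f_0^{\la+1}u=u_{\la+1,0}=0$, so $W_A$ is a
sum of finite-dimensional $\slt$-modules. The Weyl reflection in $SL_2$ sends $u$
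to a nonzero multiple of $v$, and conjugates $e_i,h_i,f_i$ to $-f_i,-h_i,-e_i$.
Applying it to the relations of $W_A$ gives $f_iv=h_{i+1}v=0$ for $i\ge 0$, and
$$\deg_z e(z)^jv\le\mu_j(A)-j\le\mu_j(A')\le\mu_r(A')\qquad (0\le j\le r).$$
Since $\sigma(f(z))=z^{-1}(e(z)-e_0)$, the binomial formula yields
$$\deg_z\sigma(f(z))^rv\le\mu_r(A')-r.$$
Thus $v$ satisfies all the relations of $W_{A'}$, twisted by $\sigma$. So
$xu\mapsto\sigma(x)v$ is a well-defined surjection $W_{A'}\to U(\n)v$.

\emph{Dimensions.} We now have an exact sequence $W_{A'}\to W_A\to W_{A^-}\to 0$.
Starting from $W_\emptyset=\C u$, induction on $|A|$ gives
$$\dim W_A\le\dim W_{A'}+\dim W_{A^-}\le\dim V_{A'}+\dim V_{A^-}=\dim V_A.$$
By Lemma \ref{W} both inequalities are equalities. Hence $W_A=V_A$ for all $A$,
and the first map is injective.
\end{proof}

Let us record the effect of these maps on the gradings. The map $\rho$ keeps
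degrees and lowers weights by $1$. Let $x$ be a word with $i$ letters $f_0$ and $j$
letters $e_1$. Then $xu_{A'}$ has degree $j$ and weight $\be=|A'|-2i+2j$, while
$\iota(xu_{A'})$ has degree $i$ and weight $-|A|+2i-2j$. So $\iota$ maps the weight
$\be$ to the weight $\ga=-a-\be$, and raises degrees by $(|A|+\ga)/2$.

\begin{cor}
\label{char}
$\ch_q V_A^\ga=S_A^\ga$.
\end{cor}
\begin{proof}
This is clear for empty $A$. Otherwise, Proposition \ref{seq} and the symmetry of
the weights of $V_{A'}$ give
$$\ch_q V_A^\ga=\ch_q V_{A^-}^{\ga-1}+q^{(|A|+\ga)/2}\ch_q V_{A'}^{\ga+a}.$$
The sums \eqref{S} obey the same recursion. Indeed, their last factor is
$$\bin{c_a}{j_a}=\bin{c_a-1}{j_a}+q^{c_a-j_a}\bin{c_a-1}{j_a-1}.$$
Passing to $A^-$ lowers $c_a$ by one, so the first summand contributes
$S_{A^-}^{\ga-1}$. In the second, lower both $c_i$ and $j_i$ by one for all
$i\le a$. This gives $S_{A'}^{\ga+a}$ multiplied by
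$q^{\sum(c_i-j_i)}=q^{(|A|+\ga)/2}$.
\end{proof}

\section{Vanishing of the higher homology}
\begin{lem}
\label{-1}
Let $X$ be an $\slt[t]$-module which is a sum of finite-dimensional
$\slt$-modules. Then for all $p\ge 0$
$$H_p(\n,X)^{-1}=0,\qquad H_p(\n,X)^0\simeq H_p(\slt[t],\slt;X).$$
\end{lem}
\begin{proof}
The standard complex $C=\Lambda\un\T X$ of $\un$ is a complex of $\slt$-modules.
The standard complex $\Lambda\n\T X=C\oplus f_0\wedge C$ of $\n$ is the cone of the
action of $f_0$ on $C$. Its part of weight $\al$ is the cone of
$f_0:C^{\al+2}\to C^\al$. For $\al=-1$ this map is bijective. For $\al=0$ it is
injective, and its cokernel is the complex of $\slt$-coinvariants of $C$, which
computes the relative homology.
\end{proof}

The next proposition is the central step.

\begin{prop}
\label{van}
Let $A$ be any list, $0\le l\le k$ and $-1\le\al\le k+1-a$. Then
$$H_p(\n,V_A\T L_{l,k})^\al=0\quad\text{for }p>0.$$
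\end{prop}
\begin{proof}
We use induction on $|A|$, for all $l$ and $\al$ at once. If $A$ is empty, then
$V_A=\C$, and the only class in Theorem \ref{GL} with weight in $[-1,k+1]$ is
$\xi_0\in H_0$. Let $A$ be nonempty. By Lemma \ref{-1} we may assume $\al\ge 0$.

By \eqref{L}, the rule $xv_{k-l,k}\mapsto\sigma(x)v_{l,k}$ defines a bijection
$\kappa:L_{k-l,k}\to L_{l,k}$. It maps the weight $\be$ to $k-\be$. Both $\iota$
and $\kappa$ intertwine $x\in\n$ with $\sigma(x)$. Hence
$\Lambda\sigma\T\iota\T\kappa$ is an isomorphism of standard complexes
$$\Lambda\n\T V_{A'}\T L_{k-l,k}\to\Lambda\n\T\iota(V_{A'})\T L_{l,k},$$
and it maps the weight $\be$ to $k-a-\be$. So Proposition \ref{seq}, tensored with
$L_{l,k}$, gives the exact sequence
$$
H_p(\n,V_{A'}\T L_{k-l,k})^{k-a-\al}\to H_p(\n,V_A\T L_{l,k})^\al\to
H_p(\n,V_{A^-}\T L_{l,k})^{\al-1}.
$$
Both $k-a-\al$ and $\al-1$ lie in $[-1,k-a]$, and no entry of $A'$ or $A^-$ exceeds
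$a$. By the induction hypothesis the outer terms vanish for $p>0$. Hence so does
the middle term.
\end{proof}

\begin{theo}
\label{mth}
For all $\bm\in\Z_{\ge 0}^k$, $0\le l\le k$ and $p\ge 0$,
$$\ch_q H_p(\n,V_\bm\T L_{l,k})^0=\ch_q H_p(\slt[t],\slt;V_\bm\T L_{l,k})
=\delta_{0,p}\,K^{(k)}_{l,\bm}(q).$$
\end{theo}
\begin{proof}
The first equality is Lemma \ref{-1}. Since $a\le k$, Proposition \ref{van} applies
with $\al=0$ and settles the case $p>0$. So $\ch_q H_0(\n,V_\bm\T L_{l,k})^0$ is
the Euler characteristic of $(\Lambda\n\T V_\bm\T L_{l,k})^0$. This complex is
finite-dimensional in each degree, and as a graded space it equals
$\bigoplus_\be V_\bm^{-\be}\T(\Lambda\n\T L_{l,k})^\be$. Therefore
\begin{align*}
\ch_q H_0(\n,V_\bm\T L_{l,k})^0
&=\sum_\be\ch_q V_\bm^{-\be}\sum_{p\ge 0}(-1)^p\ch_q H_p(\n,L_{l,k})^\be\\
&=\sum_{i\in\Z}q^{d_i}
\Bigl(\ch_q V_\bm^{-l-2(k+2)i}-\ch_q V_\bm^{\,l+2+2(k+2)i}\Bigr),
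\end{align*}
where the second line uses Theorem \ref{GL}. By Corollary \ref{char} and
\eqref{K}, this is $K^{(k)}_{l,\bm}(q)$.
\end{proof}

\begin{rem}
By \eqref{L}, the space $H_0(\n,V_\bm\T L_{l,k})^0$ is the part of weight $-l$ of
$V_\bm/(f_0^{l+1}V_\bm+e_1^{k-l+1}V_\bm)$. In this weight $f_0^{l+1}V_\bm$ and
$e_0V_\bm$ coincide. So Theorem \ref{mth} also reproves the formula
$$\ch_q V_\bm/\langle h_0+l,\ e_0,\ e_1^{k-l+1}\rangle=K^{(k)}_{l,\bm}(q)$$
of \cite{FJKLM}. In \cite{FF2} this formula is the input, and the alternating sum
formula is deduced from it. Either one identifies $H_0$, and Proposition \ref{van}
depends on neither.
\end{rem}

\end{document}
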